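# A short proof of Liu's theorem on Q-polynomial abelian Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that if the adjacency algebra of a $Q$-polynomial abelian Cayley graph is not closed under entrywise multiplication, then the graph has two nontrivial equitable partitions whose cells meet in single vertices. That proof rests on Kneser's theorem and Kemperman's structure theorem. We give a short, self-contained proof that uses no result from additive combinatorics.

## 1. Introduction

Let $\Gamma$ be a finite connected graph with adjacency matrix $A$ and adjacency algebra $M=\mathbb R[A]$. Write $\circ$ for entrywise multiplication. For a space $W$ of vectors, let $W^{\circ j}$ be the span of the entrywise products of $j$ vectors of $W$, with $W^{\circ0}=\mathbb R\mathbf 1$. Following Terwilliger [4, §20], call $\Gamma$ *$Q$-polynomial* if the eigenspaces of $A$ have an ordering $V_0,\dots,V_d$ such that
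$$
V_0+\dots+V_i=V_1^{\circ0}+\dots+V_1^{\circ i}\qquad(0\le i\le d).\tag{1}
$$
Let $\lambda_i$ be the eigenvalue on $V_i$. The orthogonal projections onto the $V_i$ form a basis of $M$, so $\dim M=d+1$. A vertex partition is *equitable* if, for any cells $C,C'$, all vertices of $C$ have the same number of neighbours in $C'$.

**Previous work.** Terwilliger conjectured that $M$ is closed under $\circ$ whenever $\Gamma$ is $Q$-polynomial [4, Conjecture 20.4]. Liu [2] disproved this, proposed a refined conjecture, and proved it for abelian Cayley graphs.

**Theorem 1 (Liu).** *Let $G$ be a finite abelian group, let $S=-S\subseteq G\setminus\{0\}$ generate $G$, and suppose that $\Gamma=\operatorname{Cay}(G,S)$ is $Q$-polynomial. If $M$ is not closed under $\circ$, then $\Gamma$ has two equitable partitions, each with more than one cell, such that every cell of one meets every cell of the other in exactly one vertex.*

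The difficulty lies in the case $G=\mathbb Z/p^n\mathbb Z$. The proof in [2, §4], the only one I know, classifies the eigenspaces separately for odd $p$ and for $p=2$. Both cases use Kemperman's structure theorem, through an analysis of its four types of elementary pairs. The odd case also uses Kneser's theorem and a passage to a quotient group.

**What is new.** The contribution is the proof. Closure under $\circ$ follows as soon as the eigenvalue classes of characters are known to be the orbits of a group of units, and this can be shown directly.

**Theorem 2.** *Let $\Gamma$ be a $Q$-polynomial Cayley graph of $G=\mathbb Z/p^n\mathbb Z$, with $p$ prime and $d\ge3$. There is a group $K$ of units of the ring $G$ such that $M$ consists of all real matrices $(f(g-h))_{g,h\in G}$ with $f$ constant on $K$-orbits. In particular, $M$ is closed under $\circ$.*

The proof uses the triangle inequality, Galois conjugation, orthogonality of characters, and the structure of the units modulo $p^n$. Its two main steps treat all primes at once.

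Sections 2 and 3 are the entire proof of Theorem 1. Section 4 is not needed for it. It recovers Liu's finer classification, Cartesian product theorem and counterexamples by short arguments.

**Credit.** The set-up with characters and the reduction to prime powers are as in [2]. The progression $1,1+a,1+2a,\dots$ in Step 1 and the Fourier inversion in Step 2 adapt devices that Liu uses for $p=2$, after applying Kemperman's theorem. The alternative between periodic classes and orbits is familiar from Schur rings over cyclic groups; see [1]. No result from these papers is assumed.

## 2. Proof of Theorem 2

Put $N=p^n$ and $z=p^{n-1}$, and let $P=zG$ be the additive subgroup of order $p$. The nonunits of $G$ form the ideal $pG$, and $zx=0$ for every nonunit $x$.

Let $\omega$ be a primitive $N$th root of unity. The characters $\chi_x(g)=\omega^{xg}$, for $x\in G$, form an orthogonal eigenbasis for $A$, with eigenvalues
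$$
\theta_x=\sum_{s\in S}\omega^{xs}.
$$
Write $x\sim y$ if $\theta_x=\theta_y$. The equivalence classes are the sets $X_i=\{x:\theta_x=\lambda_i\}$. Put $K=X_1$, and note that $K=-K$.

Since $\chi_x\circ\chi_y=\chi_{x+y}$, the complexification of (1) says that $X_0\cup\dots\cup X_i$ is the set of sums of at most $i$ elements of $K$. Define the *length* $\ell(x)$ to be the least number of elements of $K$ with sum $x$. Then
$$
X_i=\{x:\ell(x)=i\},\qquad \ell(x\pm y)\le\ell(x)+\ell(y).
$$
As $K$ generates $G$ additively, it contains a unit $k$. Replacing $\omega$ by $\omega^k$, we may assume that $1\in K$.

For a unit $u$, the automorphism $\omega\mapsto\omega^u$ of $\mathbb Q(\omega)$ sends $\theta_x$ to $\theta_{ux}$. Hence
$$
x\sim y\iff ux\sim uy\qquad(u\text{ a unit}).\tag{2}
$$
In particular, the class of a unit $u$ is $uK$.

### Step 1. $K$ is a group of units.

Suppose that $K$ contains a nonunit $a$. Since $a\neq0$, we have $n\ge2$, so $z$ is a nonunit. By (2), $v\sim va$ for every unit $v$, so every class contains a nonunit. Choose a nonunit $x\in X_3$ and put $u=1+x$. Then $u$ is a unit, $\ell(u)\ge2$, and $uz=z$.

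No unit $v$ is equivalent to $z$. Otherwise $uv\sim uz=z\sim v$, which gives $u\sim1$.

On the other hand,
$$
1+z\sim(1+z)a=a\sim1,
$$
so $z=(1+z)-1$ has length at most $2$. As $z\ne0$ and $z\not\sim1$, we have $z\in X_2$. Therefore *no unit has length $2$*.

The elements $1,1+a,1+2a,\dots$ are units, and consecutive ones differ in length by at most $1$. So all of them have length $1$. In particular $\ell(1+ua)=1$, and
$$
2\le\ell(u)=\ell(ua)\le\ell(1+ua)+\ell(1)=2.
$$
Thus $u$ is a unit of length $2$, a contradiction.

Hence every $k\in K$ is a unit. Its class is both $kK$ and $K$, so $K$ is a multiplicative group.

### Step 2. If $n\ge2$, then $1+P\not\subseteq K$.

Suppose that $1+P\subseteq K$. Then $k+P=k(1+P)\subseteq K$ for all $k\in K$. Adding $h\in P$ to one term of a shortest sum shows that $\ell(x+h)\le\ell(x)$ for $x\ne0$. So $\ell$, and hence $\theta$, is constant on every coset of $P$ other than $P$. Each nonzero $h\in P$ is a nonunit and equals $(1+h)-1$, so it lies in $X_2$ by Step 1.

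Since $S$ generates $G$, it contains a unit $s$. The character $x\mapsto\omega^{-sx}$ is nontrivial on $P$, so it sums to zero on each coset of $P$. Fourier inversion at $s$ gives
$$
N=\sum_{x\in G}\theta_x\omega^{-sx}
=\lambda_0+\lambda_2\sum_{0\ne h\in P}\omega^{-sh}
=|S|-\lambda_2 .
$$
Put $T=G\setminus S$. Then $\lambda_2=-|T|$, while
$$
\theta_y=-\sum_{t\in T}\omega^{yt}\qquad(y\ne0).\tag{3}
$$
Thus $\omega^{xt}=1$ for all $x\in X_2$ and $t\in T$. For $x\in X_2$ and $k\in K$ we have $x+k\neq0$, so (3) now gives $\theta_{x+k}=\theta_k$. Therefore $X_3\subseteq X_2+K\subseteq X_1$, contradicting $d\ge3$.

### Step 3. The classes are the $K$-orbits.

Let $q=p$ if $p$ is odd, and $q=4$ if $p=2$. Recall that the multiplicative group $1+qG$ is a cyclic $p$-group. If it is nontrivial, then $n\ge2$ and each of its nontrivial subgroups contains $1+P$. By Step 2, $K\cap(1+qG)=\{1\}$. In other words,
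$$
\text{distinct elements of }K\text{ are incongruent modulo }q.\tag{4}
$$

If $p=2$, this gives $K=\{\pm1\}$. Then $X_i=\{\pm i\}$ is a $K$-orbit.

Let $p$ be odd. Multiplication by an element of $K$ preserves $K$, hence preserves $\ell$. So each class is a union of $K$-orbits. The class $\{0\}$ and the classes $uK$ of units are single orbits. Let $x,y$ lie in any other class $X_i$, and write
$$
x=u+k,\qquad y=u'+k',\qquad u,u'\in X_{i-1},\quad k,k'\in K.
$$
Since $x$ is a nonunit, $u$ is a unit. So $u'=cu$ for some $c\in K$. Then $k'-ck=y-cx$ lies in $pG$, and it is zero by (4). Thus $y=cx$, as required.

### Conclusion

Let $\mathcal C$ be the space of real matrices $(f(g-h))$ with $f$ constant on $K$-orbits. The projection onto $V_i$ has $(g,h)$-entry
$$
\frac1N\sum_{x\in X_i}\omega^{x(g-h)}.
$$
It lies in $\mathcal C$ because $X_i$ is $K$-invariant. So $M\subseteq\mathcal C$. By Step 3 there are $d+1$ orbits, so $\dim\mathcal C=\dim M$ and $M=\mathcal C$. ∎

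## 3. Proof of Theorem 1

By (1), $V_0=\mathbb R\mathbf 1$, so the all-ones matrix $J$ lies in $M$. If $d\le2$, then $I$, $A$ and $J-I-A$ span $M$. This is clear for a complete graph, and otherwise these three matrices are linearly independent. They are $0/1$ matrices with disjoint supports, so $M$ is closed under $\circ$.

Suppose now that $M$ is not closed. Then $d\ge3$, and by Theorem 2 the group $G$ is not cyclic of prime-power order. Hence $G=G_1\oplus G_2$ with $G_1,G_2\ne0$.

The cosets of any subgroup $H$ form an equitable partition: a vertex $x$ has $|S\cap(y-x+H)|$ neighbours in $y+H$, and this number depends on $x$ only through $x+H$. Each of $G_1,G_2$ has more than one coset, and every coset of $G_1$ meets every coset of $G_2$ in exactly one vertex. ∎

## 4. Complements

### 4.1. The classification

Liu also shows that the graphs in Theorem 2 have the eigenspaces of a cycle [2, Theorems 4.4 and 4.5]. This too needs no inverse theorem for sumsets. By Step 3, $\operatorname{Cay}(G,K)$ is distance-transitive, so one could quote the classification of distance-regular circulants [3]. Here is a direct argument, modelled on the standard inequality $c_2\le b_1$ for distance-regular graphs.

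**Proposition 3.** *In Section 2, $K=\{\pm1\}$. Hence $X_i=\{\pm i\}$, and $M$ is the adjacency algebra of the $N$-cycle.*

*Proof.* Step 3 covers $p=2$, so let $p$ be odd. By (4), $|K|<p$ and distinct elements of $K$ differ by a unit. As $K=-K$, the class $X_2$ consists of units, so it is a coset of $K$. Put
$$
B=\{k\in K:1+k\in X_2\},\qquad b=|B|,\qquad \sigma=\sum_{\beta\in B}\beta .
$$
For $x\in X_2$, let $R(x)=\{k\in K:x-k\in K\}$. The map $k\mapsto x/k-1$ is a bijection $R(x)\to B$, with inverse $\beta\mapsto x/(1+\beta)$. So $|R(x)|=b$ and $0<b<p$.

Take $w\in X_3$ and any expression $w=k_1+k_2+k_3$ with $k_j\in K$. Any two of its terms have sum in $X_2$. Put $x=k_2+k_3$. For $k\in R(x)$, the expression $w=k_1+k+(x-k)$ shows that $k_1+k\in X_2$. Thus $R(x)\subseteq k_1B$, and equality holds by counting.

The map $k\mapsto x-k$ permutes $R(x)$. Summing over $R(x)$ gives $bx=2\sigma k_1$, and so
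$$
0\ne bw=(b+2\sigma)k_1 .
$$
By symmetry the same equation holds with $k_2$ in place of $k_1$. Hence $k_1-k_2$ is not a unit, so $k_1=k_2$. This holds for every expression of $w$, so $R(x)=\{k_1\}$ and $B=\{1\}$.

Consequently $\pm2\notin K$, and $k+1\in K$ for each $k\in K\setminus\{\pm1\}$. If $K$ contained one of $2,\dots,N-2$, it would therefore contain $N-2=-2$, which is impossible. ∎

### 4.2. Products and counterexamples

Both statements below are due to Liu [2, §3]. The first proof condenses Liu's. The second replaces an inductive count of the entries of an idempotent by a look at one matrix.

**Proposition 4.** *Suppose that $\Gamma'$ and $\Gamma''$ have $Q$-polynomial orderings whose eigenvalues $\lambda_i'$ and $\lambda_j''$ form arithmetic progressions with the same common difference. Then the Cartesian product $\Gamma'\times\Gamma''$ is $Q$-polynomial, with its eigenvalues $\lambda_i'+\lambda_j''$ ordered by $i+j$.*

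*Proof.* Take eigenspaces beyond the last index to be zero. Given $V_0=\mathbb R\mathbf1$, condition (1) says that $W=V_0+V_1$ satisfies $W^{\circ k}=V_0+\dots+V_k$ for all $k\ge0$. The product has eigenspaces $V_k=\bigoplus_{i+j=k}V_i'\otimes V_j''$. Thus $W=W'\otimes\mathbf1+\mathbf1\otimes W''$, and
$$
W^{\circ k}=\sum_{i+j=k}(W')^{\circ i}\otimes(W'')^{\circ j}
=\sum_{i+j\le k}V_i'\otimes V_j''=V_0+\dots+V_k.\qquad∎
$$

**Proposition 5.** *Let $r\ge3$, $m\ge0$, $n\ge1$ and $m+n\ge2$. The Cartesian product $K_r^m\times K_{r,r}^n$ is $Q$-polynomial, and its adjacency algebra is not closed under $\circ$.*

*Proof.* The ordering $r-1,-1$ for $K_r$ is trivially $Q$-polynomial. For $K_{r,r}$ take the ordering $r,0,-r$. Then $V_0+V_1$ is the hyperplane of vectors with equal sums on the two sides. The entrywise square of a nonzero vector of $V_1$ supported on one side lies outside this hyperplane, so (1) holds. By Proposition 4 the product is $Q$-polynomial with $d=m+2n$, which is also its diameter.

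Suppose that $A^2\circ A^2\in M$. Write it as $f(A)$, where $f$ has degree $j\le d$ and leading coefficient $c\ne0$. For vertices $x,y$ at distance $j$,
$$
\bigl((A^2)_{xy}\bigr)^2=c\,(A^j)_{xy}\ne0,
$$
so $j\le2$. Since $A^2\circ A^2$ is nonzero at distance $2$, we have $j=2$. Hence all pairs at distance $2$ have exactly $c$ common neighbours. But such a pair has $r$ common neighbours if it differs in a single $K_{r,r}$ coordinate, and $2$ if it differs in two coordinates. Both kinds occur, and $r\ne2$. ∎
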